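\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\la}{\lambda}
\newcommand{\up}{\uparrow}
\renewcommand{\epsilon}{\varepsilon}
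\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eig}{\operatorname{eig}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sing}{\operatorname{Sing}}

\begin{document}

\title{Infinitesimal Lyapunov functions with prescribed rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37D30; Secondary: 37D25.}
\keywords{Infinitesimal Lyapunov function, partial hyperbolicity, sectional hyperbolicity, adapted metric, Lyapunov exponents.}

\begin{abstract}
An infinitesimal Lyapunov function for a $C^1$ vector field determines a vector of instantaneous rates at each point. We consider open convex conditions on these rates, symmetric and monotone in a natural sense, which may vary with the point. We prove that such a condition can be met over a compact invariant set with a dominated splitting if, and only if, the Lyapunov exponents of each ergodic measure meet its average.

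It follows that partial hyperbolicity and sectional hyperbolicity of every order are equivalent to pointwise inequalities for one smooth field of quadratic forms, with no assumption on singularities or recurrence. We also obtain a converse to Wojtkowski's estimates of Lyapunov exponents, and prove two conjectures of Araujo, Coelho and Salgado on adapted metrics.
\end{abstract}

\maketitle

\section{Introduction}

Uniform hyperbolicity is defined by asymptotic estimates on the derivative $DX_t$ of a flow. So are the weaker notions which describe the Lorenz attractor and its relatives; see \cite{BDV,MPP,MM}. A differential equation, however, provides only the vector field $X$. The passage from $X$ to estimates on $DX_t$ can be very hard, as Tucker's work \cite{Tu} on the Lorenz equations shows.

One way around this difficulty goes back to Lewowicz \cite{Le} and was developed by Wojtkowski \cite{Wo}: one looks for a field $\J$ of indefinite quadratic forms whose positive cones are preserved. Araujo and Salgado \cite{AS13} brought the method to flows with singularities. Their main theorem says that a non-trivial attracting set is partially hyperbolic exactly when the cones of some $C^1$ field $\J$ are strictly preserved and $\J(X)\ge0$. Their criterion for sectional hyperbolicity \cite[Theorem D]{AS13} is less direct. It assumes that the set is non-wandering, treats the singularities separately, and needs a new field of forms for each compact invariant subset without singularities.

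Later, pointwise sufficient conditions for volume expansion were given for forms of index one in \cite{AS15,SC}. Salgado \cite{Sa} described sectional hyperbolicity of any order through the $\J$-singular values of the maps $DX_t$ on a set of total probability.

These questions are tied to the existence of adapted metrics. Gourmelon \cite{Go} constructed them for dominated and partially hyperbolic splittings. Araujo, Coelho and Salgado \cite{ACS} did so for singular hyperbolic sets and for some classes of sectional hyperbolic sets, and left the general case as a conjecture. In another line of work, starting with Bochi and Navas \cite{BN}, metrics are averaged in the symmetric space of positive definite matrices. Bochi \cite[Proposition 4.1]{Bo} showed in this way that the logarithms of the singular values of a discrete time cocycle can be brought into any neighborhood of a fixed set, obtained by convexifying its symmetrized Lyapunov spectrum. Kawan, Matveev and Pogromsky \cite{KMP} used barycenters of metrics, also in continuous time, to compute restoration entropy; see also \cite{Ka}. These constructions bound the instantaneous rates by long time averages, so they do not let one choose \emph{where} along an orbit the expansion takes place.

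We solve the problem with this freedom included. We prescribe at each point a convex set in which the rates of $\J$ must lie, and show that the only obstructions come from ergodic measures, taken one at a time. The new step distributes the singular values of a long orbit segment along that segment, continuously and according to the prescribed sets. Barycenters then glue the segments together.

\subsection{Preliminary definitions}

Throughout, $M$ is a compact Riemannian manifold of dimension $n$, and $X$ is a $C^1$ vector field, pointing inward at the boundary if there is one. We write $X_t$ for its flow and $\sing(X)$ for its set of zeros. The set $\Lambda\ne\emptyset$ is compact and invariant, and $0<q<n$. All measures are invariant probabilities on $\Lambda$. A \emph{trapping region} is a forward invariant open set $U$ with $X_t(\overline U)\subset U$ for large $t$; its \emph{attracting set} is $\bigcap_{t>0}X_t(\overline U)$.

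\begin{definition}\label{def:hyp}
A continuous $DX_t$-invariant splitting $T_\Lambda M=E\oplus F$ has \emph{index} $q=\dim E$. Consider the following estimates, to hold with some $C,c>0$ for all $x\in\Lambda$ and $t>0$:
\begin{align}
\|DX_t|_{E_x}\|\cdot\|(DX_t|_{F_x})^{-1}\|&<Ce^{-ct};\label{eq:dom}\\
\|DX_t|_{E_x}\|&<Ce^{-ct};\label{eq:con}\\
|\det(DX_t|_L)|&>C^{-1}e^{ct}\quad\text{for all $p$-dimensional $L\subset F_x$}.\label{eq:sec}
\end{align}
The splitting is \emph{dominated} if \eqref{eq:dom} holds. The set $\Lambda$ is \emph{partially hyperbolic} if \eqref{eq:dom} and \eqref{eq:con} hold, and \emph{$p$-sectional hyperbolic}, $2\le p\le n-q$, if all three hold.
\end{definition}

The cases $p=2$ and $p=n-q$ are called \emph{sectional} and \emph{singular} hyperbolicity. As in \cite{ACS}, we do not require the singularities to be hyperbolic.

Given a continuous invariant splitting and an ergodic measure $\mu$, the \emph{Lyapunov vector} $\la(\mu)\in\RR^n$ lists the exponents $\la_1\le\dots\le\la_q$ along $E$, followed by the exponents $\la_{q+1}\le\dots\le\la_n$ along $F$.

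\subsubsection{The rates of a field of quadratic forms}

For a $C^1$ field $\J$ of quadratic forms put $\J'_x(v)=\partial_t\J(DX_tv)|_{t=0}$. If $J(x)$ is the matrix of $\J$ in a chart, then the matrix of $\J'$ is
\begin{equation}\label{eq:lie}
J'=DJ\cdot X+J\,DX+DX^{T}J,
\end{equation}
which is computed without solving the differential equation.

\begin{definition}
The field $\J$ is \emph{separating with index $q$} at $x$ if $\J_x$ is non-degenerate with $q$ negative squares and $\J'_x-\delta\J_x$ is positive definite for some $\delta\in\RR$. Its \emph{rates} $\rho^\J(x)=(\rho_1,\dots,\rho_n)$ are the roots of
\[
\det\big(J'(x)-2\rho J(x)\big)=0 .
\]
By Lemma~\ref{le:pencil} they are real, and can be listed as $\rho_1\le\dots\le\rho_q<\rho_{q+1}\le\dots\le\rho_n$.
\end{definition}

If $\J$ is separating and $v\neq0$, then $t\mapsto\J(DX_tv)$ has positive derivative at each of its zeros. So the flow is strictly $\J$-separated in the sense of \cite{AS13}.

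\subsubsection{Convex conditions}

Let $W$ be the group of permutations of the coordinates of $\RR^n$ preserving the blocks $\{1,\dots,q\}$ and $\{q+1,\dots,n\}$.

\begin{definition}\label{def:cond}
A \emph{convex condition} is an open set $K\subset\Lambda\times\RR^n$ whose fibers $K_x$ are non-empty, convex and $W$-invariant. A \emph{section} of $K$ is a continuous map $f:\Lambda\to\RR^n$ with $f(x)\in K_x$ for all $x$. We set
\[
\int K\,d\mu=\Big\{\int f\,d\mu:\ f\text{ is a section of }K\Big\}.
\]
\end{definition}

We call a convex condition \emph{admissible} if, for every $x\in\Lambda$ and $\xi\in K_x$,
\begin{itemize}
\item $\xi_i<\xi_j$ whenever $i\le q<j$; and
\item $\xi$ remains in $K_x$ when entries of the first block are decreased and entries of the second block are increased.
\end{itemize}

\subsection{Statement of the results}

\begin{maintheorem}\label{thm:A}
Let $K$ be an admissible convex condition over a compact invariant set $\Lambda$ of a $C^1$ vector field. The following are equivalent.
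\begin{enumerate}
\item There is a $C^\infty$ field of quadratic forms $\J$, separating with index $q$ on a neighborhood of $\Lambda$, such that $\rho^\J(x)\in K_x$ for every $x\in\Lambda$.
\item There is a continuous invariant splitting $T_\Lambda M=E\oplus F$ of index $q$ such that $\la(\mu)\in\int K\,d\mu$ for every ergodic $\mu$.
\end{enumerate}
In that case the splitting is dominated, and $\J$ is negative definite on $E$ and positive definite on $F$.
\end{maintheorem}

No uniformity in $\mu$ is assumed in item (2), and each measure may use its own section. The theorem rests on a result for arbitrary continuous linear cocycles, Theorem~\ref{thm:cocycle}, in which admissibility is not needed.

\subsubsection{Prescribed bounds}

For vectors which are non-decreasing in each block, write $\xi\gg\eta$ if
\[
\sum_{i=k}^q\xi_i<\sum_{i=k}^q\eta_i\quad(1\le k\le q)
\qquad\text{and}\qquad
\sum_{i=q+1}^k\xi_i>\sum_{i=q+1}^k\eta_i\quad(q<k\le n).
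\]

\begin{maincorollary}\label{cor:B}
Let $\Lambda$ have a dominated splitting of index $q$, and let $f:\Lambda\to\RR^n$ be continuous with $f_1\le\dots\le f_n$. There is a $C^\infty$ separating field $\J$ of index $q$ with $\rho^\J(x)\gg f(x)$ for all $x\in\Lambda$ if, and only if, $\la(\mu)\gg\int f\,d\mu$ for every ergodic $\mu$.
\end{maincorollary}

The ``only if'' part is the infinitesimal form of Wojtkowski's estimates of sums of Lyapunov exponents \cite{Wo}. The ``if'' part says that these estimates are the only restriction on such bounds.

\subsubsection{Partial and sectional hyperbolicity}

\begin{maintheorem}\label{thm:C}
A compact invariant set $\Lambda$ has a dominated splitting of index $q$ if, and only if, some $C^\infty$ field $\J$ is separating with index $q$ on $\Lambda$. Furthermore, with this index,
\begin{enumerate}
\item $\Lambda$ is partially hyperbolic if, and only if, some such $\J$ has $\rho_q<0$ on $\Lambda$;
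\item $\Lambda$ is $p$-sectional hyperbolic if, and only if, some such $\J$ has
\[
\rho_q<0<\rho_{q+1}+\dots+\rho_{q+p}\quad\text{on }\Lambda .
\]
\end{enumerate}
In both cases $\J(X)>0$ on $\Lambda\setminus\sing(X)$. If $\Lambda$ is the attracting set of a trapping region $U$, then $\J$ can be chosen to be separating, and to satisfy the inequalities on the rates, on all of $\overline U$.
\end{maintheorem}

Item (1) should be compared with \cite[Theorem A]{AS13}. The set need not be attracting or non-trivial, the forms are $C^\infty$, and the criterion is open: by \eqref{eq:lie}, the same $\J$ works near $\Lambda$ for all vector fields $C^1$ close to $X$. Item (2) replaces the family of forms and the extra hypotheses of \cite[Theorem D]{AS13} by one more inequality for the same field.

A condition that varies with the point lets us confine the contraction in the central bundle to an arbitrarily small neighborhood of the singularities.

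\begin{maincorollary}\label{cor:D}
Let $\Lambda$ be sectional hyperbolic with index $q$. There is $c>0$ such that, for every $\epsilon\in(0,c)$ and every open set $V\supset\Lambda\cap\sing(X)$, some $C^\infty$ separating field $\J$ of index $q$ satisfies
\[
\rho_q<-c,\qquad\rho_{q+1}-\rho_q>c,\qquad\rho_{q+1}+\rho_{q+2}>c\qquad\text{on }\Lambda,
\]
and $\J'+2\epsilon\J$ is positive definite on $\Lambda\setminus V$.
\end{maincorollary}

\subsubsection{Adapted metrics and incompressible vector fields}

\begin{maincorollary}\label{cor:E}
If $\Lambda$ is $p$-sectional hyperbolic, then there is a $C^\infty$ Riemannian metric on $M$ for which \eqref{eq:dom}--\eqref{eq:sec} hold with $C=1$ and some $c>0$. If $X$ preserves a smooth volume $\omega$, then the metric can be chosen with Riemannian volume $\omega$.
\end{maincorollary}

The first assertion is Conjecture 2 of \cite{ACS}, and the second, for $p=n-q$, proves their Conjecture 1. Theorem~\ref{thm:C} and Corollary~\ref{cor:E} use only conditions with constant fibers. For those, the existence part of Theorem~\ref{thm:cocycle} is a continuous time counterpart of \cite[Proposition 4.1]{Bo}, close to the construction in \cite{KMP}. Theorem~\ref{thm:A} and Corollaries~\ref{cor:B} and~\ref{cor:D} use the general case.

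\subsection{Examples}

In these examples $n=3$ and $q=1$.

\begin{example}
Let $x_0$ be a singularity with $DX(x_0)=\diag\{\la_1,\la_2,\la_3\}$, where $\la_1<\la_2<0<\la_3$. The form $-x^2+y^2+z^2$ is separating at $x_0$, with rates $(\la_1,\la_2,\la_3)$. Item (2) of Theorem~\ref{thm:C} becomes the Lorenz-like inequality $\la_2+\la_3>0$. By Corollary~\ref{cor:B}, every separating field has $\rho_2(x_0)\le\la_2$, so $V$ cannot be omitted in Corollary~\ref{cor:D}.

Note also that if $\J_{x_0}(v)<0$, then $\J(X)<0$ at $x_0+s\,DX(x_0)^{-1}v$ for small $s\ne0$. Thus the condition $\J(X)\ge0$ in \cite[Theorem A]{AS13} has to be read on $\Lambda$: it cannot hold on a whole neighborhood of a hyperbolic singularity.
\end{example}

\begin{example}
Bounds which can be achieved separately may be incompatible. Let $\Lambda$ be a periodic orbit with measure $\mu$ and exponents $(-5,0,1)$. Let $a:\Lambda\to\RR$ be continuous with $-5<\int a\,d\mu<0$. Corollary~\ref{cor:B}, with $f=(a,a,a)$, gives a field with $\rho_2>a$. Theorem~\ref{thm:C} gives one with $\rho_2+\rho_3>0$. A field with both properties exists exactly when
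\[
\int\max\{a,0\}\,d\mu<\tfrac12 .
\]
Indeed, $\xi_2,\xi_3>a$ and $\xi_2+\xi_3>0$ imply $\xi_2+\xi_3>2\max\{a,0\}$, so the inequality is necessary by Theorem~\ref{thm:A}. It is sufficient by Corollary~\ref{cor:B} with $f=(a,a,|a|)$.
\end{example}

\begin{example}
Theorem~\ref{thm:A} fails for non-strict inequalities. Let $\Lambda$ be a singularity where $DX$ has the eigenvalue $-1$ and a $2\times2$ Jordan block with eigenvalue $1$. Then $\la_2=1$. A separating field with $\rho_2\ge1$ would give $\|(DX_t|_F)^{-1}\|\le e^{-t}$ for all $t>0$ in some norm, by Lemmas~\ref{le:pencil} and~\ref{le:growth}. This is false for a Jordan block.
\end{example}

\subsection{Organization of the text}

Section~\ref{sec:forms} contains the facts we need on quadratic forms. Section~\ref{sec:cocycle}, the core of the paper, constructs metrics with prescribed rates for linear cocycles. Theorem~\ref{thm:A} and Corollary~\ref{cor:B} are proved in Section~\ref{sec:A}, and the remaining results in Section~\ref{sec:C}.

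\section{Some properties of separating fields of quadratic forms}\label{sec:forms}

Invariant bundles are in general only continuous, so we need fields which are differentiable only along the flow. Given a linear cocycle $A_t$, a continuous field $B$ of quadratic forms is \emph{regular} if there is a continuous field $B'$ such that $\partial_tB(A_tv)=B'(A_tv)$ for all $v$ and $t\ge0$. In this section $A_t=DX_t$. The notions of separating field and of rates apply to regular fields.

\subsection{The rates and their restriction to subspaces}

The next lemma is classical linear algebra; compare \cite{Wo}.

\begin{lemma}\label{le:pencil}
Let $\J$ be separating with index $q$ at a point.
\begin{enumerate}
\item The rates are real, and $\J'-\delta\J$ is positive definite exactly when $2\rho_q<\delta<2\rho_{q+1}$. Being separating is an open property of the pair $(\J,\J')$, and the rates depend continuously on the pair.
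\item Let $\J$ be negative definite on $E$ and positive definite on $F$, where $\dim E=q$ and $\dim F=n-q$. Let $r_1\le\dots\le r_q$ and $r_{q+1}\le\dots\le r_n$ be the roots of $\det(\J'-2r\J)$ for the restrictions to $E$ and to $F$. Then $r_i\le\rho_i$ for $i\le q$, and $r_i\ge\rho_i$ for $i>q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Diagonalize $\J$ with respect to an inner product $\J'-\delta_0\J$ and rescale the basis. We get coordinates with $\J=\sum s_jy_j^2$ and $\J'=\sum2\rho_js_jy_j^2$, where $s_j=-1$ for $j\le q$ and $s_j=1$ for $j>q$. The form $\J'-\delta\J$ is positive definite exactly when all $s_j(2\rho_j-\delta)$ are positive. Item (1) follows, by continuity of the roots of a polynomial.

Let $i>q$. On the subspace $\{y_{q+1}=\dots=y_{i-1}=0\}$, of codimension $i-q-1$, we have $\J'\ge2\rho_i\J$. On a subspace of $F$ of dimension $i-q$ we have $\J'\le2r_i\J$. These subspaces share a vector $v\ne0$, and $\J(v)>0$. Hence $r_i\ge\rho_i$. For $i\le q$, apply this to the pair $(-\J,\J')$.
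\end{proof}

\subsection{Separating fields and domination}

The following is a version of \cite[Theorem 2.13]{AS13}. We include a proof by the method of Lewowicz \cite{Le}.

\begin{proposition}\label{pr:split}
If a regular field $\J$ is separating with index $q$ on $\Lambda$, then $\Lambda$ has a dominated splitting $E\oplus F$ of index $q$, with $\J$ negative definite on $E$ and positive definite on $F$.
\end{proposition}

\begin{proof}
Put $\delta=\rho_q+\rho_{q+1}$ and $Q_t(x)=\exp\big(-\frac12\int_0^t\delta(X_sx)\,ds\big)DX_t(x)$. By compactness there are $c_0,C_0>0$ with
\[
\partial_t\J(Q_tv)=(\J'-\delta\J)(Q_tv)\ge c_0\|Q_tv\|^2,\qquad|\J(v)|\le C_0\|v\|^2 .
\]
Let $E_x=\{v\in T_xM:\J(Q_tv)\le0\text{ for all }t\ge0\}$. This defines a closed subset of $T_\Lambda M$, which is invariant because $\J(Q_tv)$ is non-decreasing. For $v\in E_x$,
\[
-\J(v)\ge c_0\int_0^1\|Q_tv\|^2\,dt\ge c_1\|v\|^2
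\quad\text{and}\quad
|\J(Q_tv)|\le e^{-c_0t/C_0}|\J(v)|\quad(t\ge0),
\]
with a uniform $c_1>0$. So $Q_t$ contracts the vectors of $E$ at a uniform exponential rate. Conversely, $Q_tv\to0$ implies $v\in E_x$ by monotonicity. Hence $E_x$ is a linear subspace on which $\J$ is negative definite, and $\dim E_x\le q$.

For each integer $k$, pull back by $Q_k$ a negative $q$-dimensional subspace at $X_kx$. Any limit of these subspaces lies in $E_x$, so $\dim E_x=q$. Being closed and of constant dimension, $E$ is continuous. Reversing time and the sign of $\J$, we get a continuous invariant bundle $F$ of dimension $n-q$, on which $\J$ is positive definite and $Q_{-t}$ contracts uniformly. The scalar factor in $Q_t$ cancels in \eqref{eq:dom}, so $E\oplus F$ is dominated.
\end{proof}

\subsection{Smooth approximation}

\begin{lemma}\label{le:smooth}
Let $\Gamma\subset M$ be compact and forward invariant, and let $B$ be a regular field on $T_\Gamma M$. There are $C^\infty$ fields $B_k$ on $M$ such that $B_k\to B$ and $B_k'\to B'$ uniformly on $\Gamma$.
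\end{lemma}

\begin{proof}
Consider first a continuous function $b$ on $\Gamma$ with a continuous derivative $b'$ along the flow. Given $\epsilon>0$, choose $\tau\in(0,1)$ such that, on $\Gamma$,
\[
\Big|\frac1\tau\int_0^\tau b\circ X_t\,dt-b\Big|<\epsilon,\qquad\Big|\frac{b\circ X_\tau-b}\tau-b'\Big|<\epsilon .
\]
Take $a\in C^\infty(M)$ with $|a-b|<\epsilon\tau$ on $\Gamma$. The function $\bar a=\frac1\tau\int_0^\tau a\circ X_t\,dt$ is $C^1$ on $M$, and $\bar a'=(a\circ X_\tau-a)/\tau$. So $|\bar a-b|<2\epsilon$ and $|\bar a'-b'|<3\epsilon$ on $\Gamma$. The same holds for any $C^\infty$ function which is $C^1$ close enough to $\bar a$.

Now embed $M$ in a Euclidean space with coordinates $y_i$, and let $Y_i$ be the orthogonal projection of $\partial/\partial y_i$ to $TM$. Viewing $B$ as a bilinear form, we have $B=\sum b_{ij}\,dy_i\,dy_j$ with $b_{ij}=B(Y_i,Y_j)$. Each $b_{ij}$ has along the flow the continuous derivative
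\[
b_{ij}'=B'(Y_i,Y_j)+B([X,Y_i],Y_j)+B(Y_i,[X,Y_j]).
\]
Since $B'=\sum\big(b'_{ij}\,dy_i\,dy_j+b_{ij}(dy_i\,dy_j)'\big)$, it suffices to approximate each $b_{ij}$ as above.
\end{proof}

\section{Metrics with prescribed rates for linear cocycles}\label{sec:cocycle}

In this section $X_t$ is any continuous flow on a compact metric space $\Lambda$. Let $A_t$ be a continuous linear cocycle over it, on a vector bundle $\cE=E^1\oplus\dots\oplus E^m$ of rank $n$, preserving each of the continuous subbundles $E^j$.

We divide the coordinates of $\RR^n$ into blocks of sizes $\dim E^j$, let $W$ be the group of permutations preserving each block, and define convex conditions as in Definition~\ref{def:cond}. A vector is \emph{ordered} if it is non-decreasing in each block, and $\xi^\up$ denotes the ordered vector in $W\xi$.

A \emph{metric} is a continuous field $g$ of inner products for which the $E^j$ are mutually orthogonal. The ordered vector $\sigma^g(A_t(x))$ lists the logarithms of the singular values of $A_t(x)$ on each $E^j$. If $g$ is regular, the ordered vector $\rho^g(x)$ lists the eigenvalues of $\frac12g'_x$ relative to $g_x$ on each $E^j$. We fix a reference metric $\langle\cdot,\cdot\rangle$ and omit the superscript for it. By Kingman's theorem, $\sigma(A_t(x))/t$ converges almost everywhere for each invariant measure. For an ergodic $\mu$ the limit is a constant $\la(\mu)$, independent of the metric.

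\begin{theorem}\label{thm:cocycle}
Let $K$ be a convex condition. There is a regular metric $g$ with $\rho^g(x)\in K_x$ for all $x\in\Lambda$ if, and only if, $\la(\mu)\in\int K\,d\mu$ for every ergodic $\mu$.
\end{theorem}

We will use two remarks on sections. First, a section passes through every point of $K$: constants are local sections, and they can be glued by a partition of unity. Second, if $f$ is a section, then so is $f+v$ for all small $v\in\RR^n$, because the graph of $f$ is compact.

\subsection{Majorization and the proof of necessity}

For ordered vectors, $\xi\prec\eta$ means that $\langle w,\xi\rangle\le\langle w,\eta\rangle$ for every ordered $w$. Equivalently, in each block, the sum of the $k$ largest entries of $\xi$ is at most that of $\eta$ for all $k$, with equality for the whole block. Let $\eig(Y)$ be the non-decreasing list of eigenvalues of a Hermitian matrix $Y$. We recall three classical facts; see \cite{MOA}.
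\begin{enumerate}
\item[(M1)] (Rado) If $\xi\prec\eta$, then $\xi=\Pi\eta$ for a convex combination $\Pi$ of elements of $W$.
\item[(M2)] (Horn) $\sigma(A_{t+s}(x))\prec\sigma(A_t(X_sx))+\sigma(A_s(x))$.
\item[(M3)] (Ky Fan) If $w$ is non-decreasing, then $\langle w,\eig(Y)\rangle$ is the maximum of $\tr(SY)$ over all Hermitian $S$ with $\eig(S)=w$.
\end{enumerate}

\begin{lemma}\label{le:growth}
If $g$ is a regular metric, then $\sigma^g(A_t(x))\prec\int_0^t\rho^g(X_sx)\,ds$ for $t\ge0$.
\end{lemma}

\begin{proof}
Let $L\subset E^j_x$ have dimension $k$. The derivative of $\log|\det(A_t|_L)|$ is the trace, relative to $g$, of the restriction of $\frac12g'$ to $A_tL$. By (M3) it is at most the sum of the $k$ largest entries in the $j$th block of $\rho^g(X_tx)$, with equality if $L=E_x^j$. Now integrate and maximize over $L$.
\end{proof}

Suppose that $\rho^g$ is a section of $K$, and let $\mu$ be ergodic. The lemma and Birkhoff's theorem give $\la(\mu)\prec\int\rho^g\,d\mu$. By (M1), $\la(\mu)=\int\Pi\rho^g\,d\mu$ for some $\Pi$, and $\Pi\rho^g$ is again a section. This proves necessity in Theorem~\ref{thm:cocycle}.

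In the rest of the section we assume that $\la(\mu)\in\int K\,d\mu$ for every ergodic $\mu$.

\subsection{From ergodic measures to orbit segments}

The first step adapts the compactness argument of the semi-uniform subadditive ergodic theorem; see \cite{SS}.

\begin{lemma}\label{le:uniform}
There are $T>0$ and a finite $W$-invariant set $\cF$ of sections, whose values at each point affinely span $\RR^n$, such that
\begin{equation}\label{eq:uniform}
\langle w,\sigma(A_T(x))\rangle<\int_0^T\max_{f\in\cF}\langle w,f(X_tx)\rangle\,dt
\qquad\text{for all }x\in\Lambda,\ w\in\RR^n\setminus\{0\}.
\end{equation}
\end{lemma}

\begin{proof}
The space of sections is separable in the uniform norm. Choose finite $W$-invariant sets of sections $\cF_1\subset\cF_2\subset\cdots$ with dense union. We include in $\cF_1$ a section together with small translates of it in the $n$ coordinate directions, which ensures the spanning property. The continuous functions $h_k(x,w)=\max_{f\in\cF_k}\langle w,f(x)\rangle$ increase to a limit $h(x,w)\in(-\infty,+\infty]$, and $h(x,w)\ge\langle w,f(x)\rangle$ for every section $f$.

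Replacing $w$ by $w^\up$ does not change the right side of \eqref{eq:uniform} and does not decrease the left side. So, if the lemma is false, then for each integer $k\ge1$ there are $x_k\in\Lambda$ and an ordered unit vector $w_k$ with
\[
\int h_k(\cdot,w_k)\,d\mu_k\le\frac1k\langle w_k,\sigma(A_k(x_k))\rangle,
\]
where $\mu_k$ is the time average along the orbit segment $X_{[0,k]}(x_k)$. Along a subsequence, $w_k\to w$ and $\mu_k$ converges weakly to an invariant measure $\mu$.

Fix $S>0$. For $r\in[0,S)$, cut $[0,k]$ at the points $r,r+S,r+2S,\dots$ and apply (M2). The two end pieces give bounded contributions. Averaging over $r$, we obtain
\[
\frac1k\langle w_k,\sigma(A_k(x_k))\rangle\le\frac1S\int\langle w_k,\sigma(A_S)\rangle\,d\mu_k+\frac{C_S}k ,
\]
with $C_S$ independent of $k$. As $h_i\le h_k$ for $i\le k$, it follows that
\[
\int h_i(\cdot,w)\,d\mu\le\frac1S\int\langle w,\sigma(A_S)\rangle\,d\mu\qquad\text{for all }i\text{ and }S.
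\]
Let $S\to\infty$ and then $i\to\infty$. If $\hat\mu$ is the ergodic decomposition of $\mu$, bounded and monotone convergence give
\begin{equation}\label{eq:contra}
\int h(\cdot,w)\,d\mu\le\int\langle w,\la(\nu)\rangle\,d\hat\mu(\nu)<\infty .
\end{equation}
On the other hand, each ergodic $\nu$ has a section $f$ with $\int f\,d\nu=\la(\nu)$. Since $f+\epsilon w$ is a section for small $\epsilon>0$, we have $\int h(\cdot,w)\,d\nu>\langle w,\la(\nu)\rangle$. Integrating with respect to $\hat\mu$ contradicts \eqref{eq:contra}.
\end{proof}

\subsection{Distributing the expansion along a segment}

\begin{lemma}\label{le:path}
There are inner products $\gamma(x,t)$ on $\cE_x$, for $x\in\Lambda$ and $t\in\RR$, making the $E^j_x$ orthogonal, such that
\begin{enumerate}
\item $\gamma$ and $\partial_t\gamma$ are continuous in $(x,t)$;
\item $\gamma(x,0)(v)=\|v\|^2$ and $\gamma(x,T)(v)=\|A_T(x)v\|^2$;
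\item the eigenvalues of $\frac12\partial_t\gamma(x,t)$ relative to $\gamma(x,t)$, listed by blocks, form a vector $z(x,t)\in K_{X_tx}$ which is continuous in $(x,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We smooth the maximum in \eqref{eq:uniform} by setting
\[
H(x,w)=\log\sum_{f\in\cF}e^{\langle w,f(x)\rangle}\ \ge\ \max_{f\in\cF}\langle w,f(x)\rangle .
\]
This function is $W$-invariant in $w$. Its gradient $\nabla_wH(x,w)$ is an average of the points $f(x)$ with positive weights, so it lies in $K_x$. Its Hessian is the covariance matrix of these weighted points, which is positive definite by the spanning property. Hence
\[
\Phi_x(w)=\int_0^TH(X_tx,w)\,dt-\langle w,\sigma(A_T(x))\rangle
\]
is strictly convex. By \eqref{eq:uniform} and compactness, $\Phi_x(w)\ge c|w|$ for a uniform $c>0$, while $\Phi_x(0)=T\log\#\cF$. So $\Phi_x$ has a unique minimizer $w(x)$, which lies in a fixed ball. By uniqueness it is continuous in $x$. Put
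\[
z(x,t)=\nabla_wH(X_tx,w(x))\in K_{X_tx}.
\]
The equation $\nabla\Phi_x(w(x))=0$ reads
\begin{equation}\label{eq:total}
\int_0^Tz(x,t)\,dt=\sigma(A_T(x)).
\end{equation}

Write $\sigma_i$ for the entries of $\sigma(A_T(x))$. Suppose that $\sigma_i=\sigma_l$ with $i,l$ in the same block. The transposition of $i$ and $l$ preserves $\Phi_x$, so it fixes $w(x)$. Since $\nabla_wH$ is $W$-equivariant, we get $z_i(x,t)=z_l(x,t)$ for all $t$.

Choose an orthonormal basis $(e_i)$ of $\cE_x$, compatible with the blocks, such that $A_T(x)^*A_T(x)e_i=e^{2\sigma_i}e_i$. Define an operator by $Z(x,t)e_i=z_i(x,t)e_i$. By the preceding paragraph, $Z(x,t)$ does not depend on the choice of basis. It is therefore continuous: if $x_k\to x$, then any sequence of such bases at $x_k$ has a subsequence converging to such a basis at $x$. Finally set
\[
\gamma(x,t)(v)=\Big\langle\exp\Big(2\int_0^tZ(x,r)\,dr\Big)v,v\Big\rangle .
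\]
In the basis $(e_i)$ this form is diagonal, with entries $\exp\big(2\int_0^tz_i(x,r)\,dr\big)$. Items (1) and (3) follow, and (2) follows from \eqref{eq:total}.
\end{proof}

\subsection{Barycenters of inner products}

Real positive definite matrices form a complete simply connected manifold of non-positive curvature, on which changes of basis act by isometries \cite[Chapter 6]{Bh}. By the Cartan--Karcher theorem \cite{Kar}, a continuous family $(P_u)_{u\in I}$ of such matrices, indexed by a compact interval, has a \emph{barycenter}. It is the unique positive definite solution $G$ of
\begin{equation}\label{eq:karcher}
\int_I\log\big(G^{-1/2}P_uG^{-1/2}\big)\,du=0 .
\end{equation}
The barycenter commutes with changes of basis. So it is defined for inner products on any real vector space of finite dimension, and commutes with pull-backs by isomorphisms.

We need the linearization of \eqref{eq:karcher}. Let $P$ be positive definite, with eigenvalues $e^{\ell_a}$, and put $y_{ab}=(\ell_a-\ell_b)/2$. Let $\cS_P$ and $\cC_P$ be the operators on matrices which, in an orthonormal eigenbasis of $P$, multiply the $(a,b)$ entry by
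\[
\frac{y_{ab}}{\sinh y_{ab}}\qquad\text{and}\qquad y_{ab}\coth y_{ab},
\]
respectively. Both factors are $1$ when $y_{ab}=0$. In this basis the derivative of $\log$ at $P$ multiplies the $(a,b)$ entry by the divided difference $(\ell_a-\ell_b)/(e^{\ell_a}-e^{\ell_b})$. Therefore
\[
\cS_PN=D\log_P\big(P^{1/2}NP^{1/2}\big),\qquad\cC_PY=D\log_P\big(\tfrac12(YP+PY)\big).
\]
In particular both operators are continuous in $P$. The derivative of $\log(G^{-1/2}PG^{-1/2})$ at $G=\mathrm{Id}$, in the direction $\dot G=Y$, $\dot P=P^{1/2}NP^{1/2}$, is
\begin{equation}\label{eq:linear}
\cS_PN-\cC_PY .
\end{equation}

The next lemma is an infinitesimal form of the majorization inequality for barycenters used in \cite{KMP,Ka}. We prove it directly, by the technique of positive definite functions described in \cite[Chapter 5]{Bh}.

\begin{lemma}\label{le:bary}
Let $P_u$ and $N_u$, $u\in I$, be continuous families of positive definite and of symmetric matrices. The operator $\int_I\cC_{P_u}\,du$ is invertible on symmetric matrices, and the solution $Y$ of
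\begin{equation}\label{eq:Y}
\int_I\cC_{P_u}Y\,du=\int_I\cS_{P_u}N_u\,du
\end{equation}
satisfies $\eig(Y)\prec\frac1{|I|}\int_I\eig(N_u)\,du$.
\end{lemma}

\begin{proof}
Since $y\coth y\ge1$, we have $\tr(Y\,\cC_PY)\ge\tr(Y^2)$ for symmetric $Y$. This gives invertibility.

Fix a non-decreasing $w$, and let $\varphi(N)=\langle w,\eig(N)\rangle$ for Hermitian $N$. By (M3), $\varphi$ is convex and invariant under unitary conjugation. Given $P$ and an integer $k\ge1$, define
\[
\cR_kN=\frac12\int_\RR e^{-|\tau|}\,P^{\,i\tau/(2k\pi)}\,N\,P^{-i\tau/(2k\pi)}\,d\tau .
\]
This is an average of unitary conjugates of $N$, so $\varphi(\cR_kN)\le\varphi(N)$. The operator $\cR_k$ multiplies the $(a,b)$ entry by $(1+y_{ab}^2/k^2\pi^2)^{-1}$. Euler's formulas
\[
\frac y{\sinh y}=\prod_{k\ge1}\Big(1+\frac{y^2}{k^2\pi^2}\Big)^{-1},\qquad
y\coth y=1+2\sum_{k\ge1}\frac{y^2}{y^2+k^2\pi^2}
\]
show that $\cS_P=\lim_k\cR_1\cdots\cR_k$ and $\cC_P=\mathrm{Id}+2\sum_k(\mathrm{Id}-\cR_k)$. The first identity gives $\varphi(\cS_PN)\le\varphi(N)$.

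Choose a Hermitian $S$ with $\eig(S)=w$ and $\tr(SY)=\varphi(Y)$. Then
\[
\tr(S\,\cR_kY)\le\varphi(\cR_kY)\le\varphi(Y)=\tr(SY),
\]
so the second identity gives $\tr(S\,\cC_PY)\ge\varphi(Y)$ for every $P$. Multiplying \eqref{eq:Y} by $S$ and taking traces, we conclude that
\[
|I|\,\varphi(Y)\le\int_I\tr(S\,\cS_{P_u}N_u)\,du\le\int_I\varphi(\cS_{P_u}N_u)\,du\le\int_I\varphi(N_u)\,du .\qedhere
\]
\end{proof}

\subsection{Construction of the metric}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:cocycle}]
For $x\in\Lambda$ and $u,t\in\RR$, define an inner product on $\cE_x$ by
\[
P_x(u,t)(v)=\gamma(X_ux,t-u)\big(A_u(x)v\big).
\]
Item (2) of Lemma~\ref{le:path} and the cocycle property give
\begin{align}
P_x(t,t)(v)&=P_x(t-T,t)(v)=\|A_t(x)v\|^2,\label{eq:ends}\\
P_{X_tx}(u,0)\big(A_t(x)v\big)&=P_x(u+t,t)(v).\label{eq:shift}
\end{align}
On each $E^j_x$, let $g_x$ be the barycenter of the family $P_x(u,0)$, $u\in[-T,0]$. Declare the $E^j$ orthogonal. Until the last paragraph of the proof we work in one of these subbundles.

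\emph{Continuity.} Near a point $x_0$, take a continuous frame which is $g_{x_0}$-orthonormal at $x_0$. The left side of \eqref{eq:karcher} and its derivative in $G$ are continuous in $(x,G)$. That derivative is invertible at $(x_0,\mathrm{Id})$, by \eqref{eq:linear} and Lemma~\ref{le:bary}. The implicit function theorem with a continuous parameter, together with uniqueness of the barycenter, shows that $g$ is continuous near $x_0$.

\emph{Regularity.} Fix $x$ and a $g_x$-orthonormal basis. Let $G(t)$ be the matrix of the form $v\mapsto g(A_t(x)v)$, so that $G(0)=\mathrm{Id}$. By \eqref{eq:shift}, $G(t)$ is the unique solution of
\[
\Psi(t,G):=\int_{t-T}^t\log\big(G^{-1/2}P_x(u,t)G^{-1/2}\big)\,du=0 .
\]
The map $\Psi$ is $C^1$, and $\partial_G\Psi(0,\mathrm{Id})$ is invertible. So $G$ is $C^1$ near $t=0$. In $\partial_t\Psi$, the two terms coming from the limits of integration cancel by \eqref{eq:ends}. Hence, by \eqref{eq:linear}, $Y=\dot G(0)$ solves \eqref{eq:Y} with $I=[-T,0]$ and
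\[
P_u=P_x(u,0),\qquad N_u=P_u^{-1/2}\,\partial_tP_x(u,0)\,P_u^{-1/2}.
\]
Let $g'_x$ be the form with matrix $Y$. In a continuous $g$-orthonormal local frame, $P_u$ and $N_u$ are continuous in $(x,u)$, so $g'$ is continuous. The cocycle property gives $\partial_tg(A_tv)=g'(A_tv)$ for all $t$. Thus $g$ is regular.

\emph{The rates.} By item (3) of Lemma~\ref{le:path}, the eigenvalues of the matrices $\frac12N_u$, over all the blocks, are the entries of $z(X_ux,-u)$. This vector lies in $K_{X_{-u}(X_ux)}=K_x$ for every $u$. Lemma~\ref{le:bary}, applied in each block, gives
\[
\rho^g(x)\prec\frac1T\int_{-T}^0z(X_ux,-u)^\up\,du .
\]
Since $K_x$ is convex and $W$-invariant, it contains the right side, and then it contains $\rho^g(x)$ by (M1).
\end{proof}

\section{Convex conditions -- Proof of Theorem~\ref{thm:A}}\label{sec:A}

We return to $A_t=DX_t$, with two blocks of sizes $q$ and $n-q$.

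\begin{proof}[Proof of Theorem~\ref{thm:A}]
Assume (1). Proposition~\ref{pr:split} gives a dominated splitting $E\oplus F$ on which $\J$ has the stated signs. Since the splitting is invariant,
\begin{equation}\label{eq:gJ}
g=(-\J|_E)\oplus(\J|_F)
\end{equation}
is a regular metric. By item (2) of Lemma~\ref{le:pencil}, $\rho_i^g\le\rho_i^\J$ for $i\le q$ and $\rho_i^g\ge\rho_i^\J$ for $i>q$. As $K$ is admissible, $\rho^g(x)\in K_x$ for all $x$. Now (2) follows from Theorem~\ref{thm:cocycle}.

Assume (2). Theorem~\ref{thm:cocycle} gives a regular metric $g$ with $\rho^g(x)\in K_x$. In particular $\rho^g_q<\rho^g_{q+1}$. The field $B=(-g|_E)\oplus(g|_F)$ is regular, and $B'-(\rho_q^g+\rho_{q+1}^g)B$ is positive definite. So $B$ is separating with index $q$, and $\rho^B=\rho^g$.

By Lemma~\ref{le:smooth}, we can choose a $C^\infty$ field $\J$ with $(\J,\J')$ as close as we wish to $(B,B')$ on $\Lambda$. The graph of $\rho^B$ is a compact subset of the open set $K$. By item (1) of Lemma~\ref{le:pencil}, a close enough $\J$ is separating on a neighborhood of $\Lambda$ and satisfies $\rho^\J(x)\in K_x$ on $\Lambda$. This proves (1).

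Finally, any splitting as in (2) is dominated, by Lemma~\ref{le:growth} and the inequality $\rho^g_q<\rho^g_{q+1}$. A dominated splitting of a given index is unique \cite[Appendix B]{BDV}. So it is the splitting that Proposition~\ref{pr:split} associates with any field as in (1), and the last assertion follows.
\end{proof}

\subsection{Prescribed bounds}

Below we use repeatedly that the sum of the $k$ largest entries of a block is a convex function, and that the sum of the $k$ smallest is concave.

\begin{proof}[Proof of Corollary~\ref{cor:B}]
The sets $K_x=\{\xi:\xi^\up\gg f(x)\}$ define a convex condition, which is admissible because $f_q\le f_{q+1}$. Fix an ergodic $\mu$ and put $\bar f=\int f\,d\mu$. By Theorem~\ref{thm:A}, it suffices to show that an ordered vector $\la$ belongs to $\int K\,d\mu$ exactly when $\la\gg\bar f$. The direct implication is Jensen's inequality.

Suppose that $\la\gg\bar f$. We claim that $\la=\Pi\bar f+v$, where $\Pi$ is a convex combination of elements of $W$, and $v$ has negative entries in the first block and positive entries in the second. Then $\Pi f+v$ is a section of $K$ with integral $\la$, as required.

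We prove the claim for the second block; the first is reduced to it by changing signs and reversing the order. Let $d=n-q$, $b_i=\bar f_{q+i}$ and $a_i=\la_{q+i}-\epsilon$. For small $\epsilon>0$ we have $\sum_{i\le k}a_i\ge\sum_{i\le k}b_i$ for all $k\le d$. Choose $s\in\RR$ such that the numbers $\hat a_i=\min\{a_i,s\}$ have the same sum as the $b_i$. Let $l$ be the number of indices with $a_i<s$. The sequence $\sum_{i\le k}(\hat a_i-b_i)$ is non-negative for $0\le k\le l$, concave for $l\le k\le d$, and zero at $k=d$. So it is non-negative throughout, which means that $\hat a\prec b$. Since $\hat a_i<\la_{q+i}$, the claim follows from (M1).
\end{proof}

\section{Partial and sectional hyperbolicity -- Proof of Theorem~\ref{thm:C}}\label{sec:C}

For $c\ge0$ consider the sets
\begin{gather*}
\cD=\{\xi:\xi^\up_q<\xi^\up_{q+1}\},\qquad\cP=\{\xi\in\cD:\xi_q^\up<0\},\\
\cH_p(c)=\{\xi:\ \xi_q^\up<-c,\ \ \xi^\up_{q+1}-\xi_q^\up>c,\ \ \xi^\up_{q+1}+\dots+\xi^\up_{q+p}>c\}.
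\end{gather*}
Each of them, taken as a constant fiber, defines an admissible convex condition. For a regular metric $g$ on $E\oplus F$, Lemma~\ref{le:growth} gives the following bounds, in the norm of $g$, for $t>0$ and every $p$-dimensional $L\subset F_x$:
\begin{equation}\label{eq:bounds}
\begin{gathered}
\log\|DX_t|_{E_x}\|\le\int_0^t\rho_q^g(X_sx)\,ds,\qquad
\log\|(DX_t|_{F_x})^{-1}\|\le-\int_0^t\rho_{q+1}^g(X_sx)\,ds,\\
\log|\det(DX_t|_L)|\ge\int_0^t(\rho_{q+1}^g+\dots+\rho^g_{q+p})(X_sx)\,ds .
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The estimates \eqref{eq:dom}, \eqref{eq:con} and \eqref{eq:sec} imply, respectively, that every ergodic measure satisfies
\begin{equation}\label{eq:exps}
\la_{q+1}-\la_q\ge c,\qquad\la_q\le-c,\qquad\la_{q+1}+\dots+\la_{q+p}\ge c .
\end{equation}
So all Lyapunov vectors lie in $\cD$, $\cP$ or $\cH_p(0)$, according to the case. Item (2) of Theorem~\ref{thm:A} holds with constant sections, and we obtain the required field $\J$.

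Conversely, given $\J$, take the splitting of Proposition~\ref{pr:split} and the metric \eqref{eq:gJ}. By Lemma~\ref{le:pencil}, its rates satisfy the same strict inequalities as those of $\J$, and they do so uniformly by compactness. The corresponding estimates of Definition~\ref{def:hyp} follow from \eqref{eq:bounds}, since all continuous metrics over $\Lambda$ are equivalent.

If $E$ is uniformly contracted, then $X\in F$ over $\Lambda$, as observed in \cite{AS13}. Indeed, the $E$-component of $X$ is bounded and invariant, while non-zero vectors of $E$ grow without bound in the past. Hence $\J(X)>0$ on $\Lambda\setminus\sing(X)$.

Finally, let $\Lambda$ be the attracting set of $U$. The field $\J$ is separating and satisfies the inequalities on a neighborhood $V$ of $\Lambda$. The compact sets $X_t(\overline U)$ decrease to $\Lambda$, so $X_T(\overline U)\subset V$ for some $T$. The field $B(v)=\J(DX_Tv)$ is regular on the forward invariant set $\overline U$, with $B'(v)=\J'(DX_Tv)$. Thus $B$ is separating on $\overline U$, and $\rho^B(x)=\rho^\J(X_Tx)$. Lemma~\ref{le:smooth}, with $\Gamma=\overline U$, gives a $C^\infty$ separating field satisfying the same inequalities on $\overline U$.
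\end{proof}

\subsection{Away from the singularities}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
By \eqref{eq:exps}, there is $c>0$ such that all Lyapunov vectors lie in $\cH_2(c)$. Given $\epsilon$ and $V$, define
\[
K_x=\begin{cases}\cH_2(c),&x\in\Lambda\cap V,\\ \{\xi\in\cH_2(c):\xi^\up_{q+1}>-\epsilon\},&x\in\Lambda\setminus V.\end{cases}
\]
Since $V$ is open, $K$ is open, and it is an admissible convex condition.

Let $\mu$ be ergodic. If $\mu(\sing(X))>0$, then $\mu$ is the Dirac mass at a singularity $x_0\in V$, and $\int K\,d\mu=K_{x_0}$ contains $\la(\mu)$. Otherwise, for almost every $x$ the vector $X(x)\in F_x$ is non-zero, and its Lyapunov exponent vanishes by Poincar\'e recurrence. So one of $\la_{q+1},\dots,\la_n$ is zero. If $\la_{q+1}<0$, then $\la_{q+2}\le0$, contradicting $\la_{q+1}+\la_{q+2}>c$. Hence $\la_{q+1}=0$, and the constant $\la(\mu)$ is a section of $K$.

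Theorem~\ref{thm:A} now gives $\J$ with $\rho^\J(x)\in K_x$. On $\Lambda\setminus V$ we have $\rho_q<-c<-\epsilon<\rho_{q+1}$, so $\J'+2\epsilon\J$ is positive definite by Lemma~\ref{le:pencil}.
\end{proof}

\subsection{Adapted metrics}

\begin{proof}[Proof of Corollary~\ref{cor:E}]
Choose $c>0$ such that all Lyapunov vectors lie in $\cH_p(c)$. Theorem~\ref{thm:cocycle} gives a regular metric $g$ with rates in $\cH_p(c)$. By Lemma~\ref{le:smooth}, there is a $C^\infty$ field $\tilde g$ with $(\tilde g,\tilde g')$ close to $(g,g')$ on $\Lambda$. It is positive definite near $\Lambda$, and after a change away from $\Lambda$ it is a Riemannian metric on $M$. If the approximation is close enough, the regular metric $\tilde g|_E\oplus\tilde g|_F$ still has rates in $\cH_p(c)$. The quantities in \eqref{eq:dom}--\eqref{eq:sec} depend only on the restrictions of the metric to $E$ and to $F$. So \eqref{eq:bounds} gives these estimates for $\tilde g$ with $C=1$.

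Suppose that $X$ preserves $\omega$. Then $\log|\det DX_t|$ is bounded in any continuous metric, so $\sum_i\la_i(\mu)=0$ for every ergodic $\mu$. We may therefore repeat the construction with the convex condition
\[
\cH_p(c)\cap\{\xi:|\xi_1+\dots+\xi_n|<c/2\}.
\]
The divergence $\theta$ of $X$ with respect to $\tilde g$ is the trace of $\frac12\tilde g'$ relative to $\tilde g$. On $\Lambda$ it is close to $\sum_i\rho_i^g$, so we may assume that $|\theta|<c/2$ there. Let $u\in C^\infty(M)$ be the function such that $e^{2u}\tilde g$ has volume $\omega$. Invariance of $\omega$ gives $nu'+\theta=0$, where $u'$ is the derivative along the flow. Multiplying $\tilde g$ by $e^{2u}$ adds $u'$ to all the rates on $E$ and on $F$, and $p|u'|<c/2$ on $\Lambda$. So the new rates lie in $\cH_p(c/2)$. By \eqref{eq:bounds}, $e^{2u}\tilde g$ is the required metric.
\end{proof}

\end{document}
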